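\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Pa}[1]{\mathrm{P#1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}

\title{The birational transformations of the Painlev\'e equations\\
in any degree and in any characteristic other than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A birational transformation maps one Painlev\'e equation to another by a change of unknown which is rational in both directions. We study these transformations over a field of characteristic $p\ne2$, with no bound on the degree and no genericity assumption. A transformation of degree $\ell$ is a product of at most $\ell$ known first degree transformations and one homography, except for $\Pa2$ and $\Pa4$ when $p=3$ and for $\Pa1$ when $p=3,5$. In these four cases the equation is linearizable and has a continuous family of new transformations. The proof rests on a birational invariant built from the $p$-th and $p^2$-th powers of the derivation. Characteristic zero follows by reduction, together with a negative answer to a question of Conte and Musette on $\Pa4$ and $\Pa5$.
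\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\neq2$, with $p=0$ allowed. A second order equation for $u(x)$ is regarded as the field $K=k(x,u,v)$ with the derivation $\D$ such that $\D x=1$, $\D u=v=u'$ and $\D v=u''$. A \emph{birational transformation} between two such equations is a pair of relations
\begin{equation}
U=F(u',u,x),\qquad u=\tilde F(U',U,X),\qquad U'=\D U/\D X,
\end{equation}
in which $F,\tilde F$ are rational, $X$ is a homographic function of $x$, and $U(X)$ obeys the second equation. Its \emph{degree} $\ell$ is the degree of $F$ in $u'$. The equations considered here are
\begin{align*}
\Pa1:\ u''&=6u^2+x,\\
\Pa2:\ u''&=2u^3+xu+\alpha,\\
\Pa3:\ u''&=\frac{u'^2}{u}-\frac{u'}{x}+\frac{\alpha u^2+\gamma u^3}{x^2}+\frac{\beta}{x}+\frac{\delta}{u},\\
\Pa4:\ u''&=\frac{u'^2}{2u}+\frac32u^3+4xu^2+2(x^2-\alpha)u+\frac\beta u,\\
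\Pa5:\ u''&=\Big[\frac1{2u}+\frac1{u-1}\Big]u'^2-\frac{u'}x+\frac{(u-1)^2}{x^2}\Big[\alpha u+\frac\beta u\Big]+\gamma\frac ux+\delta\frac{u(u+1)}{u-1},\\
\Pa6:\ u''&=\frac12\Big[\frac1u+\frac1{u-1}+\frac1{u-x}\Big]u'^2-\Big[\frac1x+\frac1{x-1}+\frac1{u-x}\Big]u'\\
&\quad+\frac{u(u-1)(u-x)}{x^2(x-1)^2}\Big[\alpha+\beta\frac{x}{u^2}+\gamma\frac{x-1}{(u-1)^2}+\delta\frac{x(x-1)}{(u-x)^2}\Big],
\end{align*}
with $\alpha,\beta,\gamma,\delta\in k$. The third one is Painlev\'e's form $\Pa3'$, with rescaled parameters.

For $k=\mathbb C$, Okamoto constructed affine Weyl groups of such transformations \cite{OkI,OkII}, and Sakai realized these groups by isomorphisms of rational surfaces \cite{Sakai}. Conte and Musette \cite{CM,CM2}, improving the truncation of \cite{CJP,GJP}, obtained the first degree transformations for generic parameters. They arranged them in two sequences, called \emph{normal} and \emph{biased}.

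Whether other transformations exist has been studied in several ways. Inaba, Iwasaki and Saito characterized those of $\Pa6$ which preserve the monodromy \cite{IIS}. All algebraic relations between generic solutions are known for $\Pa1$ by Nishioka \cite{Nis} and for $\Pa2$ by Eagles and Nagloo \cite{EN}, and Freitag and Nagloo treated generic parameters \cite{FN}. All this work is in characteristic zero.

When $p>0$, Joshi, Lasic Latimer and Roffelsen found that the equations $\Pa3$ to $\Pa6$ acquire nontrivial first integrals \cite{JR,JLR}. There are then infinitely many invariant curves, and no analytic continuation, so neither irreducibility nor the Painlev\'e property is available. We know of no classification of the transformations in this setting, even in degree one.

The present article has three aims. The first is this classification. Call an equation \emph{exceptional} if it is
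\begin{equation}\label{exc}
\Pa2\ \text{ or }\ \Pa4\ \text{ with } p=3,\qquad\text{or}\qquad \Pa1\ \text{ with } p=3\text{ or }p=5 .
\end{equation}
Call a transformation \emph{classical} if it is a product of the normal transformations (\ref{normal}), the biased transformations (\ref{biased}) and the homographies (\ref{homog}).

\begin{theorem}\label{thm1}
Consider a birational transformation of degree $\ell$ from a non-exceptional Painlev\'e equation to any Painlev\'e equation. Then both equations have the same type. The transformation is the product of at most $\ell$ normal or biased transformations and one of the homographies (\ref{homog}).
\end{theorem}

The second aim is to show that no exception can be removed.

\begin{theorem}\label{thm2}
Every exceptional equation reduces birationally to a linear or a Riccati system, after adjoining $\sqrt{-1-x^5}$ in the case of $\Pa1$ with $p=5$. It has a one-parameter family of non-classical birational transformations into itself, with $X=x$ and coefficients in $k(x)$.
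\end{theorem}

The third aim concerns a question left open in \cite{CM,CM2}. For $\Pa4$ and $\Pa5$ the normal transformation is a product of biased ones, but no converse relation was found there. Corollary~\ref{cor} shows that none exists.

Section~\ref{sec2} recalls the first degree transformations, and Section~\ref{sec3} constructs the surface of initial conditions over $k(x)$. Section~\ref{sec4} introduces the invariant and proves that every transformation is an isomorphism of surfaces. Section~\ref{sec5} lowers the degree and proves Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved for $\Pa2$ in Section~\ref{sec6}, and for $\Pa4$ and $\Pa1$ in Section~\ref{sec7}.

Throughout, $\delta\ne0$ in $\Pa5$, and $(\alpha,\gamma)\ne(0,0)\ne(\beta,\delta)$ in $\Pa3$. Over $\mathbb C$, the omitted cases either reduce to $\Pa3$ or are solved by quadratures. No other condition is put on the parameters. As in \cite{OKSO}, $\Pa3$ has three types: $D_6$ if $\gamma\delta\neq0$, $D_7$ if $\gamma=0\ne\delta$, and $D_8$ if $\gamma=\delta=0$. The case $\delta=0\neq\gamma$ is brought to $D_7$ by $u\mapsto x/u$, which changes $(\alpha,\beta,\gamma,\delta)$ into $(-\beta,-\alpha,-\delta,-\gamma)$. There are thus eight types in all.

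\section{The Riccati variable and the first degree transformations}\label{sec2}

Each equation is a Hamiltonian system $u'=H_R$, $R'=-H_u$ \cite{Ok80,OKSO}, with
\begin{equation}\label{ham}
R=\frac{Tu'+G}{N},\qquad H=\frac1T\Big(\frac12NR^2-GR+V\Big).
\end{equation}
For $\Pa2$, $\Pa3(D_6)$, $\Pa4$, $\Pa5$ and $\Pa6$ the data are
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
 &T&N&G&n\\ \hline
\Pa6&x(x-1)&u(u-1)(u-x)&N\big[\frac{\theta_0}u+\frac{\theta_1}{u-1}+\frac{\theta_x-1}{u-x}\big]&1-\theta_\infty-\theta_0-\theta_1-\theta_x\\
\Pa5&x&u(u-1)^2&N\big[\frac{\theta_0}u+\frac{\theta_1-1}{u-1}+\frac{dx}{(u-1)^2}\big]&1-\theta_\infty-\theta_0-\theta_1\\
\Pa4&1&u&-\varepsilon(u^2+2xu)-2\theta_0&2(1+\theta_0+\varepsilon\alpha)\\
\Pa3&x&u^2&-cu^2-(1-\theta_0)u-dx&1-\theta_\infty-\theta_0\\
\Pa2&1&1&-\varepsilon(u^2+x/2)&1/2-\varepsilon\alpha
\end{array}
\]
Here $\varepsilon=\pm1$ and
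\begin{align*}
\Pa6&:\ (2\alpha,-2\beta,2\gamma,1-2\delta)=(\theta_\infty^2,\theta_0^2,\theta_1^2,\theta_x^2),&
\Pa4&:\ \beta=-2\theta_0^2,\\
\Pa5&:\ (2\alpha,-2\beta,-\gamma,-2\delta)=(\theta_\infty^2,\theta_0^2,d\theta_1,d^2),&
\Pa3&:\ (\alpha,\beta,\gamma,\delta)=(c\theta_\infty,d\theta_0,c^2,-d^2).
\end{align*}
If $N_3$ and $G_2$ denote the coefficients of $u^3$ in $N$ and of $u^2$ in $G$, then
\begin{equation}\label{kappa}
V=\kappa u,\qquad \kappa=-n\big(G_2+\tfrac12nN_3\big).
\end{equation}
When $n=0$, the equation $R=0$ is a Riccati subequation. The three remaining types have the following data.
\begin{itemize}
\item $\Pa3(D_7)$: $T,N,G$ as for $\Pa3$ with $c=0$, and $V=-\alpha u$.
\item $\Pa3(D_8)$: $T=x$, $N=u^2$, $G=0$, $V=-\alpha u+\beta x/u$.
\item $\Pa1$: $T=N=1$, $G=0$, $V=-2u^3-xu$.
\end{itemize}
These identities involve no numerical denominator other than powers of $2$, so they hold over $k$.

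The \emph{singular values} $\nu$ of $u$ are $\infty$ and the roots of $N$. A root has its usual multiplicity $m_\nu$, and $m_\infty=4-\deg N$, so that $\sum m_\nu=4$. We call \emph{ramified} the value $\infty$ for $\Pa1$, $\Pa3(D_7)$ and $\Pa3(D_8)$, and the value $0$ for $\Pa3(D_8)$. Every other singular value carries one free sign, namely that of
\begin{itemize}
\item $\theta_\nu$, if $m_\nu=1$;
\item $(d,\theta_1)$ at $1$, for $\Pa5$;
\item $(d,\theta_0)$ at $0$ and $(c,\theta_\infty)$ at $\infty$, for $\Pa3$;
\item $\varepsilon$ at $\infty$, for $\Pa2$ and $\Pa4$.
\end{itemize}

For the five equations of the table and any choice of signs with $n\ne0$, the \emph{normal transformation} is
\begin{equation}\label{normal}
U=u+\frac nR,\qquad X=x.
\end{equation}
The change $(u,R)\mapsto(U,R)$ is birational and canonical. By (\ref{kappa}) it preserves the form of $H$ up to a function of $x$, and replaces $(G,n)$ by $(G+\frac12nN_u,-n)$.

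The \emph{biased transformations}, again with $X=x$ and any choice of signs, are
\begin{equation}\label{biased}
\Pa5:\ dx\,\frac{1+U}{1-U}=\frac{xu'}u+(u-1)\Big(\theta_\infty-\frac{\theta_0}u\Big),\qquad
\Pa4:\ U=\frac{\varepsilon R}2,\qquad
\Pa3(D_7):\ U=xR .
\end{equation}
Here $dx$ is the product of $d$ and $x$; differentials are written $\dd$. The first two are due to Gromak \cite{Gro} and Lukashevich; see \cite{CM2} for the history of both sequences. The third is also well known \cite{OKSO}, and we extend the name to it. In each case $U$ obeys an equation of the same type, and the inverse is a formula of the same kind. These identities are also valid over $k$.

Finally, with $\lambda,\mu\in k^*$, the \emph{homographies} $(U,X)$ are
\begin{equation}\label{homog}
\begin{aligned}
&\Pa6:\ \text{the 24 maps which send }\{\infty,0,1,x\}\text{ to }\{\infty,0,1,X\},\\
&\Pa5:\ (u^{\pm1},\mu x),\qquad \Pa3:\ (\lambda u,\mu x),\ (\lambda x/u,\mu x),\qquad \Pa4:\ (\mu u,\mu x),\ \mu^4=1,\\
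&\Pa2:\ (\pm u/\mu,\mu x),\ \mu^3=1,\qquad \Pa1:\ (u/\mu^2,\mu x),\ \mu^5=1 .
\end{aligned}
\end{equation}

\section{The surface of initial conditions}\label{sec3}

The surfaces below are those of Okamoto \cite{Ok79} and Sakai \cite{Sakai}. We give the construction because it is needed in characteristic $p$. All surfaces are defined over $k(x)$, and intersections are computed over its algebraic closure.

Let $\Sigma$ be the ruled surface over the $u$-line with charts $(u,v)$ and $(z,z')=(1/u,-v/u^2)$, completed by the section $Y_0=\{v=\infty\}$. One has $Y_0^2=-2$. The form
\begin{equation}
\omega=\frac{\dd u\wedge \dd v}{N}=\frac{\dd u\wedge \dd R}{T}
\end{equation}
has no zeros. Its polar divisor is $2Y_0+\sum m_\nu F_\nu$, where $F_\nu$ is the fibre $u=\nu$.

Over an unramified $\nu$, the two choices of the sign at $\nu$ give two germs of sections $\Gamma_\nu^\pm$, defined by
\begin{equation}\label{germs}
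Tv+G=0\quad(\nu\ne\infty),\qquad Tv+G+nN/u=0\quad(\nu=\infty).
\end{equation}
The table shows that their first $m_\nu$ Taylor coefficients do not depend on the other signs. We blow up $m_\nu$ successive infinitely near points on each germ.

The two germs meet $F_\nu$ at distinct points, unless $m_\nu=1$ and $\theta_\nu=0$. In that case we blow up the common point, which we label $+$. We then blow up the point of the strict transform of $F_\nu$ above it, which we label $-$.

Over a ramified $\nu=\infty$ we take the single germ
\begin{equation}
\Pa1:\ v^2+v/u=4u^3+2xu,\qquad \Pa3:\ x^2v^2=2\alpha u^3 .
\end{equation}
Over the ramified value $0$ of $\Pa3(D_8)$ we take the germ obtained in this way from the unknown $x/u$. These germs are smooth and simply tangent to $F_\nu$. We blow up $2m_\nu$ successive points on each.

Let $S$ be the surface obtained after these eight blow-ups. Strict transforms keep their names.

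\begin{lemma}\label{lem1}
The form $\omega$ has no zeros on $S$. Its polar divisor $Y$ is made of smooth rational curves of self-intersection $-2$. They form the affine Dynkin diagram, with its usual multiplicities, of type
\[
D_4,\ D_5,\ D_6,\ D_7,\ D_8,\ E_6,\ E_7,\ E_8
\]
for $\Pa6$, $\Pa5$, the three types of $\Pa3$, $\Pa4$, $\Pa2$ and $\Pa1$ respectively. Moreover $\D$ preserves the local ring of every curve not contained in $Y$.
\end{lemma}

\begin{proof}
Write $m=m_\nu$. The pole orders of $\omega$ along the successive exceptional curves are $m-1,m-2,\dots,0$ on an unramified germ. On a ramified germ they are $m-1,2m-2,2m-3,\dots,0$. Each $F_\nu$ is blown up twice, and each exceptional curve of positive order is blown up once. This gives the statement on $Y$.

The derivation is regular where $u,v$ are finite and $N\ne0$. It remains to examine the last exceptional curve of each germ. It suffices to find local coordinates at its general point whose derivatives are regular.

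If $\nu$ is finite and unramified, $(u,R)$ are such coordinates, and $H$ is polynomial in them.

If $\nu=\infty$ is unramified, take $(z,w)$ with $R=-nz+wz^2$. This change does not depend on $x$ and is canonical up to sign. The only polar term of $TH$ is $(\frac12N_3n^2+G_2n+\kappa)/z$, which vanishes by (\ref{kappa}).

For $\Pa1$, take $z'$ and $w=v^2+v/u-4u^3-2xu$. Then
\[
\D z'=2+3xz^2+2z^2z'+2z^3w,\qquad \D w=-zz'-xz-wz^2 .
\]

For $\Pa3$ with $\gamma=0$, take $r=u/(xv)$ and $w=r^{-2}-2\alpha u$. Then $z=2\alpha r^2/(1-wr^2)$ and
\[
x\D r=-r^2(\alpha/z+\beta xz+\delta x^2z^2),\qquad x\D w=2(\beta xz+\delta x^2z^2)/r,
\]
which are regular at $r=0$. The value $0$ of $\Pa3(D_8)$ follows by $u\mapsto x/u$.

If $m_\nu=1$ and $\theta_\nu=0$, let $\theta_\nu$ vary. The surfaces form a smooth family, and the two exceptional curves over $\theta_\nu=0$ have codimension two in its total space. Hence the regularity of $\D$ extends to them.
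\end{proof}

In particular the canonical class of $S$ is $-Y$. The intersection form on the components of $Y$ is negative semidefinite, with kernel spanned by $Y$. The cases (\ref{exc}) are exactly those in which $p$ divides the multiplicity of a component of $Y$. In other words, $p$ is then a bad prime of the corresponding root system.

\section{The fundamental invariant, a difference with characteristic zero}\label{sec4}

Until the last paragraph of this section, $p>0$. The $p$-th power of a derivation is then a derivation. For any derivation $\partial$ and any function $y$, the formula of Hochschild and Deligne \cite[\S5]{Katz} reads
\begin{equation}\label{hoch}
(y\partial)^p=y^p\partial^p-y\,\partial^{p-1}(y^{p-1})\,\partial .
\end{equation}
Put $\E=\D^p$. This derivation vanishes on $k(x)$.

\begin{lemma}\label{lem2}
If $\E\neq0$, there is a unique $a\in K$ such that
\begin{equation}\label{defa}
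\D^{p^2}=a\,\D^p .
\end{equation}
The function $a$ is regular on $S\setminus Y$. A birational transformation multiplies it by a nonzero element of $k(x)$.
\end{lemma}

\begin{proof}
We first show that $\E$ is Hamiltonian, by the computation used for restricted Poisson structures in \cite{BK}; see \cite{LL} for the $p$-th power of isomonodromy flows. Let $\Omega=R\,\dd u-H\,\dd x$. Hamilton's equations say that $\iota_\D\dd\Omega=0$, so the Lie derivative is $L_\D\Omega=\dd(\Omega(\D))$.

The operators $L_\D^p$ and $L_\E$ are derivations of the algebra of forms. They commute with $\dd$ and agree on functions, so they are equal. Therefore
\[
\iota_\E\dd\Omega=\dd I,\qquad I=\D^{p-1}(\Omega(\D))-\Omega(\E),
\]
which gives $\E=I_u\partial_R-I_R\partial_u$. Both $\E$ and $\E^p$ annihilate $k(x)$ and $I$, and $(I_u,I_R)\ne(0,0)$. Hence they are proportional, which is (\ref{defa}).

Let $\mathcal O$ be the local ring of a curve not contained in $Y$. By Lemma~\ref{lem1}, $\E(\mathcal O)$ generates a nonzero ideal $\mathfrak a$ of $\mathcal O$. Since $a\,\E\phi=\E(\E^{p-1}\phi)$ for $\phi\in\mathcal O$, one has $a\mathfrak a\subset\mathfrak a$. As $\mathcal O$ is a discrete valuation ring, $a\in\mathcal O$.

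Finally, a transformation identifies the two fields, and the new derivation is $\tilde\D=y\D$ with $y=1/\D X\in k(x)$. Both $\tilde\D^p$ and $\D^p$ annihilate $X$, so the last term of (\ref{hoch}) vanishes. Thus $\tilde\E=y^p\E$ and $\tilde a=y^{p^2-p}a$.
\end{proof}

\begin{lemma}\label{lem3}
For a non-exceptional equation, $\E\ne0$ and $a\notin k(x)$.
\end{lemma}

\begin{proof}
For $\Pa3$, $\Pa5$ and $\Pa6$, grade the ring $k(x)[u,u^{-1}][R]$ by the degree in $R$. For $\Pa4$, $\Pa2$ and $\Pa1$, grade $k[x,u,R]$ by giving $(x,u,R)$ the weights $(1,1,1)$, $(2,1,2)$ and $(4,2,3)$ respectively. Let $H_0$ be the leading part of $H$, and let $\D_0$ be its Hamiltonian vector field, with $\D_0x=0$. Then $\D_0$ is homogeneous of degree one, and the terms of $\D-\D_0$ have smaller degree.

Put $y=\D_0u$ and $h=2H_0/T$, adding $x^2/4$ to $h$ in the case of $\Pa2$. Then $y^2=Q(u)$, where
\[
\begin{array}{ll}
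\Pa3,\Pa5,\Pa6:\ Q=hN,\qquad&\Pa4:\ Q=u^2(u+2x)^2+hu,\\[2pt]
\Pa2:\ Q=u^4+xu^2+h,&\Pa1:\ Q=4u^3+2xu+h .
\end{array}
\]
The elements $x,h,u$ are algebraically independent, and $\D_0=y\,\partial_u$ at fixed $x,h$.

Let $q=(p-1)/2$, and let $A\in k[x,h]$ be the coefficient of $u^{p-1}$ in $Q^q$. For $\Pa1$, $\Pa2$ and $\Pa4$ this is the Hasse invariant of the curve $y^2=Q$. Since $\deg Q^q\le2p-2$ and $(p-1)!=-1$, formula (\ref{hoch}) gives
\begin{equation}
\D_0^p=A\,\D_0,\qquad\text{hence}\qquad \D_0^{p^2}=A^{p+1}\D_0 .
\end{equation}

We claim that $A$ depends on $h$.
\begin{itemize}
\item For $\Pa3$, $\Pa5$ and $\Pa6$, $A/h^q$ equals $1$, $(-1)^q\binom{2q}q$ and $(-1)^q\sum_i\binom qi^2x^i$ respectively. None of these vanishes.
\item For $\Pa4$ and $\Pa2$ with $p\ge5$, the coefficient of $h$ in $A$ is $q(2q-2)(2x)^{2q-3}$ and $q(q-1)x^{q-2}$ respectively. Neither vanishes.
\item For $\Pa1$, the monomial $x^{2q-3i}h^{2i-q}$ occurs in $A$ whenever $q/2\le i\le2q/3$. Indeed its coefficient is a power of $2$ times a multinomial coefficient of order $q<p$. An integer $i$ with $q/2<i\le 2q/3$ exists for $q=3$, $q=5$ and $q\ge6$, hence for every prime $p\ge7$.
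\end{itemize}

In particular $A\neq0$, so the leading parts of $\D^pu$ and $\D^{p^2}u$ are $Ay$ and $A^{p+1}y$. If $a=\D^{p^2}u/\D^pu$ were in $k(x)$, the quotient $A^p$ of the leading parts would also be in $k(x)$. This contradicts the claim.
\end{proof}

\begin{proposition}\label{prop}
Let $p\ne2$. A birational transformation from a non-exceptional equation to any Painlev\'e equation is an isomorphism $S\to\tilde S$ which maps $Y$ onto $\tilde Y$. In particular the two equations have the same type.
\end{proposition}

\begin{proof}
Suppose first that $p>0$. By Lemmas \ref{lem2} and \ref{lem3}, $a$ is a nonconstant function on $S$ whose polar divisor $P$ is supported in $Y$. Its zero divisor $Z$ has no component in common with $P$, so $P^2=P\cdot Z\ge0$. By semidefiniteness, $P$ is a positive multiple of $Y$ and $P\cdot Z=0$. Thus $a$ is a morphism $S\to\mathbb P^1$ whose fibre at infinity is a multiple of $Y$. The canonical class $-Y$ therefore has degree zero on every curve contained in a fibre.

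By Lemma~\ref{lem2}, $\tilde a$ is also nonconstant, so the same holds on $\tilde S$. The transformation commutes with the two fibrations, up to a scaling of $\mathbb P^1$.

We now use the standard argument for the uniqueness of relatively minimal models. Suppose that the transformation is not a morphism, and resolve it by the least number of blow-ups of $S$. The last exceptional curve has canonical degree $-1$ and is not contracted in $\tilde S$. Its image in $\tilde S$ therefore has negative canonical degree. But this image lies in a fibre of $\tilde a$, a contradiction. The same reasoning applies to the inverse. So the transformation is an isomorphism, and it preserves the fibres at infinity.

Suppose now that $p=0$. Choose a finitely generated subring $\Lambda\ni1/30$ of $k$ which contains the parameters, the square roots of Section~\ref{sec2}, the inverses of the nonzero ones, and the coefficients of both halves of the transformation. Over a dense open set $B\subset\operatorname{Spec}\Lambda[x]$, the surfaces and the graph of the transformation extend to families. We may assume that the fibres of the graph are geometrically integral and project birationally onto both surfaces.

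For a maximal ideal $\mathfrak m$ in a suitable dense open set of $\operatorname{Spec}\Lambda$, the generic point of $\operatorname{Spec}(\Lambda/\mathfrak m)[x]$ lies in $B$. The fibre at this point is a birational transformation between Painlev\'e equations in characteristic at least $7$. By the first part, both projections of its graph are isomorphisms and $Y$ corresponds to $\tilde Y$. This property of the fibres is constructible \cite[\S\S9.5--9.6]{EGA}, and such points are dense in $B$. It therefore holds at the generic point.
\end{proof}

\section{The reduction to the first degree}\label{sec5}

We prove Theorem~\ref{thm1} by induction on $\ell$, following Noether's method for plane Cremona transformations.

\subsection{The class of a transformation}

Let $f$ be the class of a fibre of $u$ on $S$, and let $\sigma=Y_0+2f$ be the class of the section $v=0$ pulled back from $\Sigma$. Thus $\sigma^2=2$ and $\sigma\cdot f=1$.

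We group the eight exceptional classes (total transforms) in four pairs $e_i^\pm$. Over an unramified $\nu$, a pair consists of the $j$-th points of $\Gamma_\nu^+$ and $\Gamma_\nu^-$. Over a ramified $\nu$, it consists of the points number $2j-1$ and $2j$. The pairs are numbered in the order of blowing up, first over $0$, then over $\infty$, then over the other values. We have
\[
Y=2\sigma-\sum_{i=1}^4(e_i^++e_i^-).
\]
The components of $Y$ are $Y_0$, the $F_\nu$, and the differences of consecutive exceptional classes along a germ. The class of $F_\nu$ is $f$ minus the first pair over $\nu$.

By Proposition~\ref{prop}, $U$ is a morphism $S\to\mathbb P^1$. The class $g$ of its fibres is nef, and
\[
g^2=0,\qquad g\cdot Y=2,\qquad g\cdot f=\ell .
\]
The last equality shows that the inverse transformation also has degree $\ell$.

Let $Y_*$ be the component of $Y$ which corresponds to $\tilde Y_0$. Then $g\cdot Y_*=1$, and $g$ is orthogonal to the other components. Since $Y_*$ is the image of $Y_0$ under a symmetry of the Dynkin diagram, either $Y_*=Y_0$ or
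\begin{equation}\label{other}
\Pa5:\ Y_*=F_1,\qquad \Pa4:\ Y_*=e_2^+-e_3^+\ \text{ or }\ e_2^--e_3^-,\qquad \Pa3(D_7):\ Y_*=F_\infty .
\end{equation}

Write
\[
g=\ell\sigma+bf-\sum(\mu_i^+e_i^++\mu_i^-e_i^-),\qquad r_i=\ell-\mu_i^+-\mu_i^-,\qquad t_i=\mu_i^+-\mu_i^- .
\]
Here $b=g\cdot Y_0$ equals $1$ if $Y_*=Y_0$, and $0$ in the cases (\ref{other}). The equations $g\cdot Y=2$ and $g^2=0$ give the first two of the relations
\begin{equation}\label{noether}
\sum r_i=2-2b,\qquad \sum(r_i^2+t_i^2)=4\ell,\qquad t_i\equiv\ell-r_i\pmod 2 ,
\end{equation}
and the third is immediate.

The larger of $\mu_i^\pm$ is $(\ell-r_i+|t_i|)/2$. We denote the corresponding exceptional class by $e_i$, taking $e_i^+$ if $t_i=0$. If $m_\nu=1$ and $\theta_\nu=0$, then $e_i^+-e_i^-$ is a curve, so $t_i\ge0$ and $e_i=e_i^+$.

\subsection{Lowering the degree}

Assume $\ell\ge1$. We construct a normal or biased transformation $u\mapsto\hat u$ whose class $\hat g$ satisfies $g\cdot\hat g<\ell$. This suffices for the induction, because $g\cdot\hat g$ is the degree of the transformation $\hat u\mapsto U$.

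If $b=1$, the multiplicities $\mu$ are constant along each germ, and all the $r_i$ vanish. Thus $t_i$ depends only on the singular value below the pair, and it is zero if this value is ramified.

\medskip\noindent\emph{(i) $\Pa1$ and $\Pa3(D_8)$.} Here $b=1$ and all the $t_i$ vanish, so (\ref{noether}) forces $\ell=0$.

\medskip\noindent\emph{(ii) The five equations of the table, with $b=1$.} We have $\sum|t_i|\ge4$. Indeed, if $\ell$ is odd, all the $t_i$ are odd. If $\ell$ is even, they are even and $\sum t_i^2\ge8$.

Choose the signs which select $e_1,\dots,e_4$, and put $\rho=\sigma-\sum e_i$. Then
\begin{equation}
g\cdot\rho=1-\tfrac12\sum|t_i|<0 .
\end{equation}
If $n$ were zero, then by (\ref{germs}) the section $Tv+G=0$ would pass through the four selected points. The class $\rho$ would be effective, which is impossible since $g$ is nef. Hence $n\neq0$, and $\hat u=u+n/R$ is a normal transformation.

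The general level curve $\hat u=C$ is $Tv+G+nN/(u-C)=0$. It is a section of class $\sigma+f$ on $\Sigma$, and by (\ref{germs}) it passes through exactly the four selected points. Therefore $\hat g=f+\rho$ and $g\cdot\hat g=\ell+g\cdot\rho<\ell$.

\medskip\noindent\emph{(iii) The remaining cases.} These are $\Pa3(D_7)$, and $\Pa4$ and $\Pa5$ with $b=0$. The general level curves of the biased transformations are
\begin{align*}
\Pa5&:\ xv=-(u-1)(\theta_\infty u-\theta_0)+Cu,\\
\Pa4&:\ v=\varepsilon(u^2+2xu)+2\theta_0+Cu,\\
\Pa3(D_7)&:\ xv=dx+(1-\theta_0)u+Cu^2 .
\end{align*}
Each is a section of class $\sigma$ through one point of the first pair, one point of the second pair, and no other. For $\Pa4$ and $\Pa5$, the signs allow the two points to be chosen independently. For $\Pa3(D_7)$ they lie on the same germ, but then $t_1=t_2$. We can therefore always arrange that $\hat g=\sigma-e_1-e_2$. In all these cases $r_1=r_2=0$, so
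\begin{equation}\label{step}
g\cdot\hat g=\ell+b-\tfrac12(|t_1|+|t_2|).
\end{equation}

If $b=0$, then (\ref{other}) gives $r_3=r_4=1$ and $t_3=t_4$. Suppose that $t_1=t_2=0$. By (\ref{noether}), $\ell$ is then even and $2\ell=1+t_3^2$, which is impossible modulo $4$. So (\ref{step}) is less than $\ell$.

If $b=1$, the equation is $\Pa3(D_7)$, and $2\ell=t_1^2$. Hence $|t_1|=|t_2|\ge2$, and (\ref{step}) is again less than $\ell$.

\subsection{Degree zero}

After at most $\ell$ steps the degree is zero. Then $U$ is a homographic function of $u$ over $k(x)$. Since it is an isomorphism of $(S,Y)$ onto $(\tilde S,\tilde Y)$, it permutes the singular values and respects their multiplicity and ramification. For $\Pa6$ this gives (\ref{homog}).

For the other equations, after $u\mapsto1/u$ or $u\mapsto x/u$ if necessary, we have $U=\lambda u+\lambda_0$ with $\lambda,\lambda_0\in k(x)$. Here $\lambda_0=0$ except possibly for $\Pa1$ and $\Pa2$, and $\lambda=1$ for $\Pa5$. Put $\mu=\D X$, and substitute in the equation for $U$.

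For $\Pa1$, $\Pa2$ and $\Pa4$, the highest power of $u$ gives $\lambda\mu^2=1$, $\lambda^2\mu^2=1$ and $\lambda^2\mu^2=1$ respectively. The term linear in $u'$ then gives $5\mu'=0$, $3\mu'=0$ and $2\mu'=0$. The equation is not exceptional, so $\mu'=0$. As $X$ is homographic and $p\neq2$, $\mu$ and $\lambda$ are in $k$. The remaining terms give $\lambda_0=0$ and (\ref{homog}).

For $\Pa3$ and $\Pa5$, the term linear in $u'$ shows that $X/(x\mu)$ has zero derivative. This rational function has degree at most two, so it lies in $k$. Hence $X$ is proportional to $x$ or to $1/x$. For $\Pa5$, the term in $\delta$ excludes $1/x$. For $\Pa3$, the terms in $\alpha,\gamma$ give $\lambda\in k$, and those in $\beta,\delta$ then exclude $1/x$. This completes the proof of Theorem~\ref{thm1}.

\begin{corollary}\label{cor}
Consider a non-exceptional equation, for instance any equation over $\mathbb C$.
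\begin{enumerate}
\item Up to a homography, every first degree transformation is normal or biased.
\item For $\Pa4$ and $\Pa5$, a transformation is a product of normal transformations and homographies if and only if $Y_*=Y_0$. In particular, a biased transformation is never such a product, whatever the choices of signs.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is the case $\ell=1$ of Theorem~\ref{thm1}. Homographies preserve $Y_0$. So do normal transformations, since $(f+\rho)\cdot Y_0=1$. Conversely, if $Y_*=Y_0$, the reduction uses only step (ii). A biased transformation has $(\sigma-e_1-e_2)\cdot Y_0=0$, so it moves $Y_0$.
\end{proof}

\section{An elementary example: the second Painlev\'e equation}\label{sec6}

\subsection{Processing of $\Pa2$ for $p\ne3$}

For $p=5$ the polynomial of Lemma~\ref{lem3} is $A=x^2+2h$, and it depends on $h$ for all larger $p$ as well. The normal transformation changes $\alpha$ into $\varepsilon-\alpha$, and the homographies change it into $\pm\alpha$. By Theorem~\ref{thm1}, when $p\geq5$, two equations $\Pa2$ are birationally equivalent if and only if
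\[
\tilde\alpha\in\pm\alpha+\mathbb F_p .
\]

\subsection{Comparison with $p=3$}

For $p=3$ one finds $A=x$, and the argument of Section~\ref{sec4} does not apply. With $\varepsilon=1$, Hamilton's equations become
\[
u'=R+u^2-x,\qquad R'=uR-n .
\]
They form a projective Riccati system. Indeed $u=\psi_2/\psi_1$ and $R=\psi_3/\psi_1$, where
\begin{equation}\label{lin}
\psi'=M\psi,\qquad M=\begin{pmatrix}0&-1&0\\-x&0&1\\-n&0&0\end{pmatrix}.
\end{equation}

Define $M_1=M$ and $M_{j+1}=M_j'+M_jM$, so that $\psi'''=M_3\psi$. The third power of the derivation is $k(x)$-linear and commutes with the derivation. Hence $M_3'=MM_3-M_3M$. The same relation holds for
\[
\Psi=M_3+\alpha=\begin{pmatrix}0&-x&0\\-x^2&1&x\\-nx&0&-1\end{pmatrix}.
\]
For $\tau\in k$, the map $\psi\mapsto(1+\tau\Psi)\psi$ therefore preserves (\ref{lin}), and it is invertible for all but finitely many $\tau$. It induces the birational transformation
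\begin{equation}\label{exotic}
U=u+\tau\,\frac{xu'+u}{1-\tau xu}
\end{equation}
of $\Pa2$ into itself, for every $\alpha$. This transformation has degree one. It belongs to the case, affine in $u'$, which is left aside in \cite{CM}.

For $\tau\neq0$, (\ref{exotic}) is not classical. The formulae of Section~\ref{sec2} show that the classical transformations of $\Pa2$ and $\Pa4$ multiply $\omega$ by a function of $x$ alone. A projective transformation of the $(u,R)$-plane does so only if it preserves the line at infinity. Here it does not, since $\Psi_{12}\ne0$.

\section{Processing of $\Pa4$ and $\Pa1$ in the exceptional cases}\label{sec7}

\subsection{The equation $\Pa4$ for $p=3$}

With $\varepsilon=1$, Hamilton's equations are
\[
u'=u(u+R)+2xu+2\theta_0,\qquad R'=R(u+R)+xR-n .
\]
They are linearized as in (\ref{lin}), with
\[
M=\begin{pmatrix}0&-1&-1\\2\theta_0&2x&0\\-n&0&x\end{pmatrix}.
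\]
The entry $(1,3)$ of $M_3$ is $-x^2-1-n+2\theta_0$, which is not zero. By the argument of Section~\ref{sec6}, $1+\tau M_3$ induces a non-classical birational transformation of $\Pa4$ into itself, for all but finitely many $\tau\in k$.

\subsection{The equation $\Pa1$ for $p=3$ and $p=5$}

The only classical transformation of $\Pa1$ with $X=x$ is the identity, so any other one proves the assertion. For $p=3$ the equation is $u''=x$, and $U=u+\tau$ will do.

Let $p=5$. Put $\vartheta=x\D$, $y=x^2u+2$ and $s=1+x^5$. Then $\D s=0$, and $\Pa1$ takes the autonomous form
\[
\vartheta^2y=y^2+s .
\]
The next change of variables was suggested by the linearization of an automorphism of order five of the quintic del Pezzo surface in \cite{BB}. Let
\[
\eta=\frac{\vartheta y}{y^2+s},\qquad \xi=\eta y+\frac1\eta .
\]
Since $y=(\xi-1/\eta)/\eta$ and $\vartheta y=\eta(y^2+s)$, we have $K=k(x,\xi,\eta)$. Differentiation gives
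\[
\vartheta\eta=3-2\xi\eta,\qquad \vartheta\xi=-\xi^2+s\eta^2+5y ,
\]
and the last term vanishes.

Adjoin $e$ with $e^2=-s$. This is a quadratic extension of $k(x)$, and $\D e=0$. The function $\zeta=\xi+e\eta$ obeys
\begin{equation}\label{ric}
\vartheta\zeta=3e-\zeta^2 .
\end{equation}
Thus $\Pa1$ is birationally equivalent to the pair formed by the Riccati equation (\ref{ric}) and its conjugate.

For $\tau\in k$, equation (\ref{ric}) is invariant under
\[
\zeta\mapsto\frac{\zeta+3e\tau}{1+\tau\zeta},
\]
whose inverse corresponds to $-\tau$. Apply this map to $\zeta$, and the conjugate map to $\xi-e\eta$. The result commutes with $e\mapsto-e$, so it is an automorphism of $K$ over $k(x)$. It commutes with $\D$, and it is not the identity if $\tau\neq0$. This completes the proof of Theorem~\ref{thm2}.

\section{Conclusion}

For $p\neq2$, the normal and biased transformations and the homographies generate all the birational transformations of a Painlev\'e equation exactly when $p$ divides no multiplicity of its divisor $Y$. In the four exceptional cases we have given new transformations, but we have not determined all of them. Characteristic two, where $\Pa4$, $\Pa5$ and $\Pa6$ are not defined in the above form, is not treated. The argument of Section~\ref{sec4} uses only the powers of the derivation, so it may also be tried on equations of higher order.

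\end{document}
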